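# A short elementary proof of the structure theorem for minimizers of the joint potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massey, Ruiz and Stojanoff proved that all minimizers of the joint potential of projective reconstruction systems have the same spectrum and are orthogonal sums of tight systems. Their proof uses Klyachko's theorem on sums of Hermitian matrices, the Fan–Pall inequalities, and a theorem on smooth local cross sections. We give a short self-contained proof that uses none of these. The same argument shows that every local minimizer for the ordinary metric is global, and it proves the majorization conjecture stated in their paper.

## 1. The theorem

Fix positive integers $d,k_1,\dots,k_m$ with $k_i\le d\le\sum_i k_i$, and weights $v_1,\dots,v_m>0$. Put $w_i=v_i^2$. We write $M_d$ for the complex $d\times d$ matrices, $\|\cdot\|$ for the Frobenius norm, and $P_L$ for the orthogonal projection onto a subspace $L$.

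A *system* is a tuple $V=(V_i)_{i=1}^m$ of linear maps $V_i:\mathbb C^d\to\mathbb C^{k_i}$. We identify it with the matrix obtained by stacking the $V_i$, and set
$$S_V=V^*V=\sum_iV_i^*V_i .$$
Let $\mathcal P$ be the set of *projective reconstruction systems* with the given weights: those $V$ for which $S_V$ is invertible and $V_iV_i^*=w_iI$ for all $i$. The inequalities on the $k_i$ say exactly that $\mathcal P\neq\emptyset$. For $V\in\mathcal P$ we have $V_i^*V_i=w_iP_{N_i}$, where $N_i=\operatorname{ran}V_i^*$ has dimension $k_i$. The system is *tight* if $S_V$ is scalar.

A system $W$ is a *dual* of $V$ if $W^*V=I$. The *canonical dual* is $V^\#=VS_V^{-1}$. On
$$\mathcal D=\{(V,W):V\in\mathcal P,\ W^*V=I\}$$
the *joint potential* is
$$\operatorname{RSP}(V,W)=\operatorname{tr}S_V^2+\operatorname{tr}S_W^2 .$$
Local minimizers are taken with respect to either the metric $d_P$ or the pseudometric $d_S$:
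$$d_P=\|V-V'\|+\|W-W'\|,\qquad d_S=\|S_V-S_{V'}\|+\|S_W-S_{W'}\|.$$

For Hermitian $H$, let $\lambda(H)$ be its vector of eigenvalues in decreasing order, and let $s_r(H)$ be the sum of the first $r$ of them. *Majorization*, $\lambda(H)\prec\lambda(H')$, means that $s_r(H)\le s_r(H')$ for all $r$, with equality for $r=d$.

**Theorem.** *There is a decreasingly ordered vector $\lambda_{\mathbf v}\in\mathbb R_{>0}^d$ with the following properties.*

**(A)** *For $(V,W)\in\mathcal D$, the following are equivalent:*

1. *$(V,W)$ is a global minimizer of $\operatorname{RSP}$;*
2. *$(V,W)$ is a $d_S$-local minimizer;*
3. *$(V,W)$ is a $d_P$-local minimizer;*
4. *$W=V^\#$ and $\lambda(S_V)=\lambda_{\mathbf v}$.*

**(B)** *For such a pair, $S_V$ and its spectral projections commute with every $V_i^*V_i$, and $V$ is an orthogonal sum of tight projective systems, one on each eigenspace of $S_V$. The number of summands, their dimensions and their tight constants are the same for all minimizers.*

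**(C)** *$\lambda_{\mathbf v}\prec\lambda(S_U)$ for every $U\in\mathcal P$.*

## 2. Previous results and what is new

**The source.** The main theorem of Massey, Ruiz and Stojanoff [1] consists of the equivalence of 1, 2 and 4 (their Theorem 6.3) and part (B) (their Theorem 6.6 and Remark 6.7). They obtain the decomposition for all $d_P$-local minimizers, and the common dimensions and constants for global ones. They prove $3\Rightarrow1$ only for irreducible systems. Part (C) is their Conjecture 7.4, which they verify in several cases.

Their proof has three substantial inputs:

- Klyachko's theorem [2], to show that $\{\lambda(S_V):V\in\mathcal P\}$ is convex;
- smooth local cross sections of $V\mapsto S_V$ at irreducible systems, based on [3] and combined with a reduction to irreducible summands;
- a description of the spectra of all duals, through the Fan–Pall inequalities.

Kirwan's convexity theorem [4] can replace the first input, but it is also a deep result.

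**Related work.** For vector frames (all $k_i=1$), local-to-global theorems go back to Benedetto and Fickus [5]. Majorization minimality and general convex potentials are treated in [6, 7]. For the fusion frame potential $\operatorname{tr}S_V^2$, decompositions of minimizers into tight pieces appear in [3, 8]. Needham and Shonkwiler [9] used geometric invariant theory to show that its local minimizers are global when tight fusion frames exist.

**What is new.** We prove the whole theorem, including the additions $3\Rightarrow1$ and (C), without describing the set of possible spectra or proving that it is convex. Instead, we compare a local minimizer directly with every other system. Beyond linear algebra and basic analysis, we use only the inverse function theorem and the fact that $n+1$ rational functions of $n$ variables are algebraically dependent.

I know of no earlier elementary proof. I could not search the literature, so this comparison and the references are from memory. I claim no priority for the two additions as statements, since they are natural consequences to expect from moment-map theory.

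**Credit for ideas.** Step 1 below is the usual first-variation argument for frame potentials [5, 8]. Steps 3 and 4 are a matrix version of the tangent-space method used by Schofield for quivers [10] and by Belkale for Schubert varieties [11]. Their link with the second variation and with majorization is suggested by the work of Atiyah–Bott and Kirwan [12, 13]. No result from these works is assumed.

## 3. Two standard facts

The first is Ky Fan's inequality: for Hermitian $H$ and $\dim L=r$,
$$s_r(H)\ge\operatorname{tr}(P_LH).\tag{1}$$
It holds because, in an orthonormal eigenbasis of $H$, the diagonal entries of $P_L$ lie in $[0,1]$ and sum to $r$.

The second is a textbook fact, usually deduced from Chevalley's theorem. We include a direct proof.

**Lemma.** *A polynomial map $\Phi:\mathbb C^p\to\mathbb C^n$ whose derivative is surjective at some point has dense image in the Euclidean topology.*

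*Proof.* By restricting to an affine subspace, we may assume that $p=n$ and that the Jacobian determinant $J$ is not identically zero. The set $O=\Phi(\{J\ne0\})$ is nonempty, and it is open by the inverse function theorem.

Let $u$ be any of the rational functions $x_1,\dots,x_n,1/J$. Since $\Phi_1,\dots,\Phi_n,u$ are algebraically dependent, on $\{J\neq0\}$ there is an identity
$$q_{u,0}(\Phi)\,u^{e}+q_{u,1}(\Phi)\,u^{e-1}+\dots+q_{u,e}(\Phi)=0,\tag{2}$$
where the $q_{u,j}$ are polynomials and $q_{u,0}\ne0$. Here $e=e(u)\ge1$, because no nonzero polynomial vanishes on $O$.

Let $\Omega\subset\mathbb C^n$ be the set where $\prod_u q_{u,0}\neq0$. It is open and dense. It is also connected, since the complex line through two of its points has only finitely many points outside $\Omega$.

The set $O\cap\Omega$ is nonempty and open. To see that it is closed in $\Omega$, suppose that $\Phi(x^{(\nu)})\to y\in\Omega$ with $J(x^{(\nu)})\ne0$. By (2), for large $\nu$ the numbers $u(x^{(\nu)})$ are roots of monic polynomials of fixed degree with bounded coefficients, so they are bounded. Thus both $x^{(\nu)}$ and $1/J(x^{(\nu)})$ are bounded. A subsequence of $x^{(\nu)}$ therefore converges to a point $x$ with $J(x)\ne0$ and $\Phi(x)=y$. By connectedness, $\Omega\subset O$. ∎

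## 4. Proof of the theorem

### Eliminating the dual

For positive definite $S$, put $F(S)=\operatorname{tr}(S^2+S^{-2})$. Let $(V,W)\in\mathcal D$, $S=S_V$ and $Z=W-V^\#$. Then $Z^*V=0$. Hence, for real $t$, the system $W_t=V^\#+tZ$ is a dual of $V$ with $S_{W_t}=S^{-1}+t^2Z^*Z$, and
$$\operatorname{RSP}(V,W_t)=F(S)+2t^2\|ZS^{-1/2}\|^2+t^4\|Z^*Z\|^2.\tag{3}$$
If $Z\ne0$, this is strictly increasing for $t\ge0$. So at a $d_P$-local minimizer we have $W=V^\#$. Since $U\mapsto U^\#$ is continuous, $V$ is then a local minimizer of $U\mapsto F(S_U)$ on $\mathcal P$ in the norm topology.

### The key proposition

**Proposition.** *Let $V$ be a local minimizer of $U\mapsto F(S_U)$ on $\mathcal P$. Then the spectral projections of $S_V$ commute with every $V_i^*V_i$, and $\lambda(S_V)\prec\lambda(S_U)$ for every $U\in\mathcal P$.*

*Proof.* Write $S=S_V=\sum_iw_iP_i$, where $P_i=P_{N_i}$, and put $\lambda=\lambda(S)$. For small Hermitian $H$,
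$$F(S+H)=F(S)+\operatorname{tr}(DH)+O(\|H\|^2),\tag{4}$$
where $D=\varphi(S)$ and $\varphi(x)=2x-2x^{-3}$. The function $\varphi$ is strictly increasing on $(0,\infty)$.

For skew-Hermitian $K_1,\dots,K_m$ and small real $t$, the system $(V_ie^{-tK_i})_i$ lies in $\mathcal P$. Its operator is
$$S(t)=\sum_iw_ie^{tK_i}P_ie^{-tK_i}
=S+t\sum_iw_i[K_i,P_i]+\frac{t^2}{2}\sum_iw_i[K_i,[K_i,P_i]]+O(t^3).\tag{5}$$
By hypothesis, $F(S(t))$ has a local minimum at $t=0$.

**Step 1: first variation.** Take $K_i=[P_i,D]$, which is skew-Hermitian. By (4) and (5),
$$0=\sum_iw_i\operatorname{tr}(D[K_i,P_i])=\sum_iw_i\operatorname{tr}(K_i[P_i,D])=-\sum_iw_i\|K_i\|^2 .$$
So every $P_i$ commutes with $D$. Since $\varphi$ is injective, $D$ and $S$ have the same spectral projections. This proves the first assertion.

In Steps 2–4, fix an index $r<d$ with $\lambda_r>\lambda_{r+1}$, if there is one. Let $E$ be the $r$-dimensional spectral subspace of $S$ belonging to $\lambda_1,\dots,\lambda_r$. As $P_E$ commutes with each $P_i$,
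$$s_r(S)=\operatorname{tr}(P_ES)=\sum_iw_i\dim(E\cap N_i).\tag{6}$$

**Step 2: second variation.** *Suppose that $Y_1,\dots,Y_m\in M_d$ satisfy*
$$\sum_iY_i=0,\qquad Y_i=(I-P_E)Y_iP_E,\qquad Y_i=(I-P_i)Y_iP_i .\tag{7}$$
*Then all $Y_i$ are zero.*

Take $K_i=(Y_i-Y_i^*)/w_i$. The third condition gives $w_i[K_i,P_i]=Y_i+Y_i^*$. By the first condition, the linear term of (5) vanishes, and we get
$$S(t)=S+t^2\sum_iw_i^{-1}(Y_iY_i^*-Y_i^*Y_i)+O(t^3).$$
By the second condition, the positive semidefinite matrix $Y_iY_i^*$ is supported on $E^\perp$, where $D\le\varphi(\lambda_{r+1})I$. Likewise $Y_i^*Y_i$ is supported on $E$, where $D\ge\varphi(\lambda_r)I$. So (4) gives
$$F(S(t))\le F(S)-t^2\bigl(\varphi(\lambda_r)-\varphi(\lambda_{r+1})\bigr)\sum_iw_i^{-1}\|Y_i\|^2+O(|t|^3).$$
Since $\varphi(\lambda_r)>\varphi(\lambda_{r+1})$, local minimality forces every $Y_i$ to vanish.

**Step 3: a factorization.** *The tuples $(g_1,\dots,g_m)$ of the form*
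$$g_i=GA_iB_i,\qquad G,A_i,B_i\in M_d,\quad A_iE\subset E,\quad B_iN_i\subset N_i,\tag{8}$$
*are dense in $M_d^{\,m}$.*

The admissible triples $(G,(A_i),(B_i))$ form a complex vector space, on which $(GA_iB_i)_i$ is a polynomial map. At the point where all the matrices equal $I$, its derivative is
$$(G,(A_i),(B_i))\longmapsto(G+A_i+B_i)_i .$$
Let $(Y_i)$ be orthogonal to the range of this derivative, for the trace inner product. For any subspace $L$, the orthogonal complement of $\{A:AL\subset L\}$ is $\{Y:Y=(I-P_L)YP_L\}$. Varying $G$, $A_i$ and $B_i$ separately therefore gives exactly the three conditions (7). By Step 2, all $Y_i$ vanish. The derivative is thus surjective, and the Lemma applies.

**Step 4: comparison with any other system.** We claim that for all invertible $g_1,\dots,g_m$,
$$s_r\Bigl(\sum_iw_iP_{g_iN_i}\Bigr)\ge s_r(S).\tag{9}$$
The left side is continuous on the open set of invertible tuples. By Step 3 we may therefore assume that the $g_i$ have the form (8). All the factors are then invertible, so $A_iE=E$ and $B_iN_i=N_i$.

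Put $L=GE$, a subspace of dimension $r$. The invertible map $GA_i$ sends $E$ onto $L$ and $N_i$ onto $g_iN_i$. Hence
$$\operatorname{tr}(P_LP_{g_iN_i})\ge\dim(L\cap g_iN_i)=\dim(E\cap N_i),$$
where the inequality follows from $P_L\ge P_{L\cap g_iN_i}$. Multiplying by $w_i$, summing, and using (1) and (6) gives (9).

Now let $U\in\mathcal P$, and choose invertible $g_i$ with $g_iN_i=\operatorname{ran}U_i^*$. By (9), $s_r(S_U)\ge s_r(S)$ whenever $\lambda_r>\lambda_{r+1}$. Equality holds for $r=0$, and also for $r=d$, since both traces equal $\sum_iw_ik_i$. Between consecutive indices of these kinds, $r\mapsto s_r(S)$ is affine, while $r\mapsto s_r(S_U)$ is concave. So the inequality holds for every $r$, that is, $\lambda(S)\prec\lambda(S_U)$. ∎

### Conclusion

For $c>0$, the set $\{V\in\mathcal P:F(S_V)\le c\}$ is bounded. It is also closed, because $S_V\ge c^{-1/2}I$ on it. Hence $F(S_V)$ attains its minimum over $\mathcal P$ at some $V^0$. Define
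$$\lambda_{\mathbf v}=\lambda(S_{V^0}).$$
By (3), the minimum of $\operatorname{RSP}$ exists and equals $F(S_{V^0})$.

**Proof of (C).** Apply the Proposition to $V^0$.

**Proof of (A).** The implication $1\Rightarrow2$ is trivial, and $2\Rightarrow3$ holds because $V\mapsto S_V$ is continuous.

Assume 3. We saw that $W=V^\#$ and that the Proposition applies to $V$. Together with (C), this gives $\lambda(S_V)\prec\lambda_{\mathbf v}\prec\lambda(S_V)$. The two vectors have the same partial sums, so they are equal. This is 4.

Finally, 4 gives $\operatorname{RSP}(V,W)=F(S_V)=F(S_{V^0})$, which is 1.

**Proof of (B).** The commutation statement is part of the Proposition. Let $H_j$ be the eigenspaces of $S_V$, with distinct eigenvalues $\sigma_j$. Since $V_i^*V_i$ preserves each $H_j$ and $V_i$ is onto, $\mathbb C^{k_i}$ is the orthogonal sum of the spaces $V_iH_j$. (As in [1], some of these may be zero.) Thus $V_i=\bigoplus_jV_{ij}$, where $V_{ij}:H_j\to V_iH_j$ is the restriction of $V_i$. Reading $V_iV_i^*=w_iI$ and $\sum_iV_i^*V_i=S_V$ block by block gives
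$$V_{ij}V_{ij}^*=w_iI_{V_iH_j},\qquad\sum_iV_{ij}^*V_{ij}=\sigma_jI_{H_j}.$$
So each $(V_{ij})_i$ is a tight projective system on $H_j$. The constants $\sigma_j$ and the dimensions $\dim H_j$ are the distinct entries of $\lambda_{\mathbf v}$ and their multiplicities, so they do not depend on the minimizer. ∎

**Remark.** The accompanying statements in [1, Proposition 6.1 and Lemma 6.4] follow at once. With $\tau=\sum_iw_ik_i$, formula (3) and the strict convexity of $x^2+x^{-2}$ give
$$\operatorname{RSP}(V,W)\ge\frac{\tau^4+d^4}{d\,\tau^2},$$
with equality exactly when $V$ is tight and $W=V^\#$. If a local minimizer is irreducible, meaning that only scalars commute with all the $V_i^*V_i$, then it is tight by (B).

## References

These are cited for credit and comparison only.

1. P. Massey, M. Ruiz, D. Stojanoff, *Duality in reconstruction systems*, arXiv, July 2010. Statement numbers refer to this version.
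2. A. Klyachko, *Stable bundles, representation theory and Hermitian operators*, Selecta Math. 4 (1998).
3. P. Massey, M. Ruiz, D. Stojanoff, *The structure of minimizers of the frame potential on fusion frames*, J. Fourier Anal. Appl. 16 (2010).
4. F. Kirwan, *Convexity properties of the moment mapping, III*, Invent. Math. 77 (1984).
5. J. Benedetto, M. Fickus, *Finite normalized tight frames*, Adv. Comput. Math. 18 (2003).
6. P. Massey, M. Ruiz, *Minimization of convex functionals over frame operators*, Adv. Comput. Math. 32 (2010).
7. P. Massey, N. Rios, D. Stojanoff, *Frame completions with prescribed norms: local minimizers and applications*, Adv. Comput. Math. 44 (2018).
8. P. Casazza, M. Fickus, *Minimizing fusion frame potential*, Acta Appl. Math. 107 (2009).
9. T. Needham, C. Shonkwiler, *Fusion frame homotopy and tightening fusion frames by gradient descent*, J. Fourier Anal. Appl. 29 (2023).
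10. A. Schofield, *General representations of quivers*, Proc. London Math. Soc. 65 (1992).
11. P. Belkale, *Geometric proofs of Horn and saturation conjectures*, J. Algebraic Geom. 15 (2006).
12. M. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London A 308 (1983).
13. F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton University Press, 1984.
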